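\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Generalized tower schemes and the Cohen-Macaulay property]{Generalized tower schemes and the Cohen-Macaulay property: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13H10, 14N20, 13F55}

\newcommand{\zp}{\mathbb Z_+}
\newcommand{\zd}{(\mathbb Z_+^2)^*}
\newcommand{\ff}{\mathcal F}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\lcm}{\operatorname{lcm}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}

\begin{document}

\begin{abstract}
Favacchio, Ragusa and Zappal\`a proved that a squarefree monomial ideal of height $2$ is arithmetically Cohen-Macaulay if and only if it defines a generalized tower scheme. We give a short, self-contained proof in which each implication comes from a choice of order. Sorting the columns of the support by size shows that a generalized tower scheme, defined by arbitrary forms, is built by basic double links. Conversely, numbering a relation tree of the ideal in postorder gives an explicit generalized tower set whose rows are intervals.
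\end{abstract}

\maketitle

\section*{Introduction}

Tower schemes were introduced by Favacchio, Ragusa and Zappal\`a \cite{FRZ} as a common framework for partial intersections, $k$-configurations and star configurations. They do not account for all arithmetically Cohen-Macaulay (aCM) squarefree monomial ideals. The main result of that paper, \cite[Theorem 3.35]{FRZ}, is that in height $2$ the larger class of generalized tower schemes gives exactly the aCM ones. The purpose of this note is to prove that result more simply (Theorem \ref{main}).

The original proof, the only one we know, is long in both directions. To obtain the aCM property it starts from the case of tower schemes, treats generalized tower sets in distinct variables by a double induction resting on a third one \cite[3.14--3.19]{FRZ}, and passes to arbitrary forms by specializing a Hilbert-Burch matrix and comparing degrees \cite[3.7]{FRZ}. Here all of this is replaced by a sorting of the columns (Lemma \ref{order}) and one exact sequence (Theorem \ref{acm}). For the converse, \cite[3.21--3.35]{FRZ} computes the minors of a Hilbert-Burch matrix, attaches to it a set of unordered pairs, orients the pairs by comparing recursively defined sequences of integers, and relabels them. We use the same pairs and the same monomials. The new point is that a postorder numbering makes both the orientation and the labels explicit (formula \eqref{rows}), after which the axioms follow from a single observation. No determinant is computed.

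Several ingredients have a history. The relation tree of Lemma \ref{tree} is due to Bruns and Herzog \cite[Remark 6.3]{BH}. It was studied by Fl{\o}ystad \cite{Fl} and by Naeem \cite{N}, who found the primary decomposition of the generic ideal of a tree \cite[Proposition 1.4]{N}. Our unordered pairs are those of that decomposition; see also \cite{HR}. The connectedness assertion in Lemma \ref{tree} is an instance of the acyclicity criterion of \cite{BPS}. By the theorems of Fr\"oberg \cite{Fr} and Eagon and Reiner \cite{ER}, an intersection of primes $(x_i,x_j)$ is aCM exactly when the graph of the pairs $\{i,j\}$ has chordal complement. That criterion neither produces tower sets nor covers arbitrary forms, and we do not use it, but it guided the proof. Lemma \ref{order} amounts to finding a perfect elimination order (see \cite{D}, and the constructible systems of \cite{DV}), and Section 3 is modelled on the representation of chordal graphs by subtrees of a tree \cite{G}. Finally, the inductive step of Theorem \ref{acm} is a basic double link \cite{LR}, in the spirit of the treatment of ordinary tower schemes in \cite[Section 2]{FRZ}. Whatever we need from these sources is proved below.

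Section 1 recalls the definitions. In Section 2 we show that generalized tower schemes are aCM. In Section 3 we attach a generalized tower set to a tree and complete the characterization.

\section{Notation and preliminaries}

Let $R:=k[x_1,\ldots,x_n]$, where $k$ is any field. Forms have positive degree. A homogeneous ideal $I$ is aCM if $R/I$ is Cohen-Macaulay. We use only textbook commutative algebra \cite{E}. In particular, a homogeneous ideal $I$ of height $2$ is aCM if and only if $\pd R/I\le 2$, and in that case all its associated primes have height $2$.

We write $[p,q]:=\{i\in\mathbb Z\mid p\le i\le q\}$ and $[q]:=[1,q]$. Let $\zd$ be the set of ordered pairs of distinct positive integers, with projections $\pi_1,\pi_2$. The \emph{columns} and the \emph{rows} of $S\subset\zd$ are the sets
$$S_j:=\{i\mid (i,j)\in S\},\qquad S^i:=\{j\mid (i,j)\in S\}\qquad (i,j\in\zp).$$
The following notions are those of \cite{FRZ}.

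\begin{dfn}
A finite set $T\subset\zd$ is a \emph{tower set} if $T_j\supseteq T_l$ whenever $j<l$ and $T_j\ne\emptyset$. For $j\in\pi_1(T)\cap\pi_2(T)$ put
$$F_T(j):=\{l\in\pi_2(T)\mid T_j\subsetneq T_l\text{ and }(j,l)\notin T\}.$$
\end{dfn}

\begin{dfn}\label{gset}
A nonempty finite set $S\subset\zd$ is a \emph{generalized tower set} if it can be written as $S=T\cup S_0$ so that
\begin{itemize}
\item[1)] $S$ is \emph{connected}: given two pairs in $S$, some pair in $S$ shares an entry with each of them;
\item[2)] $T$ is a tower set;
\item[3)] if $(a,j)\in S_0$, then $a\notin\pi_1(T)\cup\pi_2(T)$ and $j\in\pi_1(T)\cap\pi_2(T)$;
\item[4)] if $(a,j)\in S_0$ and $l\in F_T(j)$, then $(a,l)\in S_0$.
\end{itemize}
\end{dfn}

\begin{dfn}\label{gscheme}
Let $S$ be a generalized tower set and let $\ff=(f_i)$ be a family of forms in $R$, indexed by $\pi_1(S)\cup\pi_2(S)$, such that for all $(a,b),(c,d)\in S$
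\begin{itemize}
\item[(G1)] $f_a$ and $f_b$ are coprime;
\item[(G2)] $\hgt(f_a,f_b,f_c,f_d)\ge 3$ if $\{a,b\}\ne\{c,d\}$.
\end{itemize}
The \emph{generalized tower scheme} with support $S$ and family $\ff$ is the scheme defined by
$$I_S(\ff):=\bigcap_{(a,b)\in S}(f_a,f_b).$$
\end{dfn}

\begin{rem}
In \cite[Definition 3.13]{FRZ} the form attached to $i$ is called $f_{1i}$ or $f_{2i}$, according to the coordinate in which $i$ occurs. The equality $f_{1i}=f_{2i}$ for $i\in\pi_1(S)\cap\pi_2(S)$ is implicit there. It holds for the families constructed in the proof of Theorem 3.35, and it is needed where that proof applies Proposition 3.7. The theorem would fail without it. Indeed, take $T=\{(2,1),(3,1),(3,2)\}$, $S_0=\{(4,2)\}$ and independent variables $f_{1i}=y_i$, $f_{2j}=z_j$. After inverting $y_3$ the ideal becomes $(y_2,z_1)\cap(y_4,z_2)$, whose quotient ring is not Cohen-Macaulay.
\end{rem}

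\section{Generalized tower schemes}

In a tower set, a nonempty column contains the first entry of every pair lying in a later column. For generalized tower sets it suffices to reorder the columns and to allow either entry.

\begin{lem}\label{order}
Let $S$ be a generalized tower set. There is a total order $\prec$ on $\pi_2(S)$ such that, whenever $(a,b)\in S$ and $j\prec b$, we have $a\ne j$ and $S_j$ contains $a$ or $b$.
\end{lem}

\begin{proof}
By 3) we have $\pi_2(S)=\pi_2(T)$, and by 2) the sets $T_j$ form a chain. List $\pi_2(S)$ by decreasing $|T_j|$, breaking ties by decreasing $|S_j|$ and then arbitrarily. Let $(a,b)\in S$ and $j\prec b$, so that $T_b\subseteq T_j$. If $(a,b)\in T$, then $a\in T_j$, which gives both assertions.

Now let $(a,b)\in S_0$. Then $a\notin\pi_2(S)$, so $a\ne j$. Suppose that $a,b\notin S_j$. Then $T_b=T_j$, since otherwise $j\in F_T(b)$ and 4) gives $a\in S_j$. Hence $|S_j|\ge|S_b|$, and as $a\in S_b\setminus S_j$ there is $c\in S_j\setminus S_b$. Since $c\notin T_b=T_j$, we have $(c,j)\in S_0$, so $c\notin\pi_2(S)$.

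Thus $a,b,c,j$ are distinct, and only $b$ and $j$ among them can be second entries. By 1), applied to $(a,b)$ and $(c,j)$, the set $S$ contains one of
$$(a,j),\quad (b,j),\quad (c,b),\quad (j,b).$$
The first three have been excluded. The last would lie in $T$ by 3), giving $j\in T_b=T_j$, which is impossible in $\zd$.
\end{proof}

\begin{thm}\label{acm}
For all $S$ and $\ff$ as in Definition \ref{gscheme}, the ideal $I_S(\ff)$ is aCM of height $2$.
\end{thm}

\begin{proof}
By (G1), each $(f_a,f_b)$ with $(a,b)\in S$ is a complete intersection, so its associated primes have height $2$. Therefore $\hgt I_S(\ff)=2$, and (G2) gives:
\begin{itemize}
\item[$(*)$] if $(a,b)\in S$, and $c\notin\{a,b\}$ occurs in a pair of $S$ together with $a$ or $b$, then $f_c$ is a nonzerodivisor modulo $(f_a,f_b)$.
\end{itemize}
For $j\in\pi_2(S)$ put $p_j:=\prod_{a\in S_j}f_a$. Then
$$K_j:=\bigcap_{a\in S_j}(f_a,f_j)=(p_j,f_j).$$
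Indeed, let $a\in S_j$ and let $p$ be a product of forms $f_c$ with $c\in S_j\setminus\{a\}$. If $up+vf_j\in(f_a,f_j)$, then $u\in(f_a,f_j)$ by $(*)$. So $(p,f_j)\cap(f_a,f_j)=(pf_a,f_j)$, and we can collect the factors one at a time. As $p_j$ and $f_j$ are coprime, $\pd R/K_j=2$.

We now intersect the ideals $K_j$ from the last to the first, in the order of Lemma \ref{order}. Fix $j$ other than the last, put $J:=\bigcap_{b\succ j}K_b$, and assume inductively that $\pd R/J\le 2$. Let $(a,b)\in S$ with $b\succ j$. By Lemma \ref{order} we have $p_j\in(f_a,f_b)$, and $(*)$ applies with $c=j$. Since $J$ is the intersection of these ideals $(f_a,f_b)$, it contains $p_j$, and $f_j$ is a nonzerodivisor modulo $J$. Thus $J+K_j=J+(f_j)$, and in the exact sequence
$$0\to R/(J\cap K_j)\to R/J\oplus R/K_j\to R/(J+(f_j))\to 0$$
the middle term has projective dimension at most $2$ and the last at most $3$. Hence $\pd R/(J\cap K_j)\le 2$. At the final step we obtain $\pd R/I_S(\ff)\le 2$.
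\end{proof}

\section{Relation trees: the characterization of the aCM property}

Let $I\subset R$ be an aCM squarefree monomial ideal of height $2$, with minimal monomial generators $g_1,\ldots,g_{r+1}$; note that $r\ge1$. For each variable $x$ put
$$A_x:=\{i\in[r+1]\mid x\nmid g_i\}.$$
This set is nonempty because $I\not\subseteq(x)$. Moreover $I\subseteq(x,y)$ if and only if $A_x\cap A_y=\emptyset$. Since $I$ is squarefree and unmixed, its primary decomposition is
\begin{equation}\label{dec}
I=\bigcap_{A_x\cap A_y=\emptyset}(x,y).
\end{equation}
We begin with a known fact \cite{BH,Fl}, and include its proof.

\begin{lem}\label{tree}
There is a tree $\Gamma$ on $[r+1]$ in which every $A_x$ induces a subtree.
\end{lem}

\begin{proof}
The kernel of the map $R^{r+1}\to I$, $e_i\mapsto g_i$, is free of rank $r$. As for any monomial ideal \cite[Lemma 15.1]{E}, it is generated by the relations
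$$s_{pq}:=\frac{\lcm(g_p,g_q)}{g_p}\,e_p-\frac{\lcm(g_p,g_q)}{g_q}\,e_q,$$
and $s_{pq}$ is homogeneous of multidegree $\lcm(g_p,g_q)$. By the graded Nakayama lemma, $r$ of them generate. Let the corresponding sets $\{p,q\}$ be the edges of $\Gamma$.

Let $m$ be a monomial and $V:=\{i\mid g_i\text{ divides }m\}$. For $p,q\in V$, the relation $s_{pq}$ is a combination of chosen relations $s_{uv}$ whose multidegree divides $m$, that is, with $u,v\in V$. Setting all variables equal to $1$, we find that $e_p-e_q$ is a $k$-linear combination of the vectors $e_u-e_v$, where $\{u,v\}$ runs over the edges of the subgraph induced on $V$. The coordinates of such a combination sum to zero on each component of that subgraph, so $p$ and $q$ lie in the same component.

Taking $m=x_1\cdots x_n$ shows that $\Gamma$ is connected. Having $r$ edges, it is a tree. Taking $m=x_1\cdots x_n/x$ gives $V=A_x$.
\end{proof}

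Root $\Gamma$ at a leaf, and renumber the vertices, together with the generators, in \emph{postorder}: recursively, number the branches below a vertex one after another, and then the vertex itself. The root becomes $r+1$ and its only child becomes $r$. The descendants of a vertex $i$, among which we count $i$, form an interval $[d_i,i]$, and $d_r=1$. Define $S\subset[2r]\times[r]$ by its rows:
\begin{equation}\label{rows}
S^i:=[1,d_i-1],\qquad S^{r+i}:=[d_i,i]\qquad(i\in[r]).
\end{equation}

\begin{prp}\label{support}
The set $S$ defined by \eqref{rows} is a generalized tower set.
\end{prp}

\begin{proof}
Since $d_i\le i$, we have $S\subset\zd$. A row that contains $j$ contains all the descendants of $j$. Hence
\begin{equation}\label{key}
(a,j)\in S,\ 1\le l<j\quad\Longrightarrow\quad (j,l)\in S\ \text{ or }\ (a,l)\in S,
\end{equation}
the first if $l<d_j$ and the second if $l\ge d_j$. Let $T:=\{(a,j)\in S\mid 1\in S^a\}$ and $S_0:=S\setminus T$. Every pair of $S$ with first entry at most $r$ lies in $T$, and $\pi_2(T)=[r]$ because $S^{2r}=[r]$. We check the conditions of Definition \ref{gset}.

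1) Let $(a,j),(c,l)\in S$ with $l\le j$. If $l=j$ the two pairs already meet. Otherwise \eqref{key} gives a pair meeting both.

2) The nonempty rows of $T$ are intervals starting at $1$, so $T_1\supseteq T_2\supseteq\cdots$.

3) Let $(a,j)\in S_0$. Then $a\notin\pi_1(T)$, and $a\notin\pi_2(T)$ as $a>r$. Since $(a,1)\notin S$, we have $j>1$, and \eqref{key} gives $(j,1)\in T$. So $j\in\pi_1(T)\cap\pi_2(T)$.

4) If moreover $l\in F_T(j)$, then $l<j$ by 2), and $(j,l)\notin S$ as $j\le r$. By \eqref{key}, $(a,l)\in S$. This pair is in the same row as $(a,j)$, so it lies in $S_0$.
\end{proof}

For $i\in[r]$ let $i^+$ be the parent of $i$, and define $\ff=(f_1,\ldots,f_{2r})$ by
$$f_i:=\frac{g_{i^+}}{\gcd(g_i,g_{i^+})},\qquad f_{r+i}:=\frac{g_i}{\gcd(g_i,g_{i^+})}.$$
These are squarefree monomials, of positive degree because the generators are minimal.

\begin{exm}
The ideal of \cite[Example 3.4]{FRZ} is generated by $g_1=x_1x_3x_6$, $g_2=x_1x_4x_5$, $g_3=x_1x_4x_6$ and $g_4=x_2x_4x_6$. Here $\Gamma$ is the star with centre $3$, and $(d_1,d_2,d_3)=(1,2,1)$. We get $\ff=(x_4,x_6,x_2,x_3,x_5,x_1)$ and
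$$T=\{(2,1),(4,1),(6,1),(6,2),(6,3)\},\qquad S_0=\{(5,2)\}.$$
\end{exm}

Let $t_x$ be the vertex of the subtree $A_x$ nearest to the root. All vertices of $A_x$ are descendants of $t_x$, and all except $t_x$ have their parent in $A_x$. So for $i\in[r]$
\begin{equation}\label{div}
x\mid f_i\iff t_x=i,\qquad x\mid f_{r+i}\iff i\notin A_x\text{ and }i^+\in A_x.
\end{equation}

\begin{lem}\label{count}
Let $x,y$ be variables. If $A_x\cap A_y=\emptyset$ and $t_y<t_x$, there is exactly one pair $(a,j)\in S$ with $x\mid f_a$ and $y\mid f_j$. Otherwise there is none.
\end{lem}

\begin{proof}
By \eqref{rows} and \eqref{div}, the pairs in question are the $(a,j)$ with $j=t_y\le r$ such that either
\begin{itemize}
\item[(i)] $a=t_x\le r$ and $j<d_a$, or
\item[(ii)] $a=r+i$ with $i\in[r]$, where $j$ is a descendant of $i$, $i\notin A_x$ and $i^+\in A_x$.
\end{itemize}
In case (i), $A_y\subseteq[1,j]$ and $A_x\subseteq[d_a,a]$. In case (ii), $A_y$ lies in $[d_i,i]$, which the subtree $A_x$ avoids because it contains $i^+$ but not $i$; also $j\le i<i^+\le t_x$. In both cases $A_x\cap A_y=\emptyset$ and $t_y<t_x$.

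Conversely, assume these two conditions and put $j:=t_y$. Then $j\le r$ and $j\notin A_x$. Follow the path from $j$ up to the root. If it misses $A_x$, then there is no pair of type (ii), the vertex $t_x$ is not the root, and $j$ is not a descendant of $t_x$. As $j<t_x$, this means $j<d_{t_x}$, so there is one pair of type (i). If the path meets $A_x$, then $j$ is a descendant of $t_x$, so there is no pair of type (i). Since $A_x$ is a subtree, the path enters it through exactly one edge $\{i,i^+\}$, and there is exactly one pair of type (ii).
\end{proof}

We can now prove the theorem of Favacchio, Ragusa and Zappal\`a.

\begin{thm}\label{main}
A squarefree monomial ideal $I\subset R$ of height $2$ is aCM if and only if it is the ideal $I_S(\ff)$ of a generalized tower scheme. In that case $\ff$ can be chosen to consist of squarefree monomials.
\end{thm}

\begin{proof}
If $I=I_S(\ff)$, then $I$ is aCM by Theorem \ref{acm}.

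Let $I$ be aCM, and take $S$ and $\ff$ as constructed above. By Proposition \ref{support}, $S$ is a generalized tower set. Lemma \ref{count} with $x=y$ gives (G1). Since the monomials are squarefree, it follows that
$$(f_a,f_j)=\bigcap_{x\mid f_a,\ y\mid f_j}(x,y)\qquad\text{for every }(a,j)\in S.$$
If $A_x\cap A_y=\emptyset$ then $t_x\ne t_y$. So Lemma \ref{count} says that the primes occurring on the right are exactly the primes in \eqref{dec}, and that each occurs for just one pair $(a,j)$. The first statement gives $I=I_S(\ff)$. The second shows that no prime of height $2$ contains the ideals of two different pairs, which gives (G2).
\end{proof}

\end{document}
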